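\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\e{\epsilon}
\def\one{\mathbf{1}}
\def\bj{\mathbf{j}}
\def\sZ{{}^{*}\Z}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title{The density Ramsey configurations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite field $\F_q$ of odd order, we determine the configurations that have a congruent copy in every dense subset of $\F_q^d$ when $d$ is large. They are exactly those congruent to a set of rearrangements of one vector. This condition agrees with being spherical for configurations of at most $p+1$ points, where $p$ is the characteristic, but it is strictly stronger over every such field. Over prime fields our theorem is uniform: for $k$-point configurations it requires only that $d\geq 2k+1$ and that $p^d$ be large in terms of $k$ and the density. In particular it contains Sun's Geometric Ramsey Theorem and removes its dependence on the complexity of the configuration.
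\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ramsey configurations over finite fields}
A finite Euclidean set is \emph{Ramsey} if, for every $r$, each $r$-coloring of a Euclidean space of large dimension contains a monochromatic congruent copy of it. Erd\H{o}s et al.\ \cite{E73} proved that Ramsey sets lie on spheres, and Graham \cite{Gra} conjectured the converse. Leader, Russell and Walters \cite{LRW} proposed instead that the Ramsey sets are the subsets of finite transitive sets. P\'alv\"olgyi \cite{Pal} recently disproved Graham's conjecture, and a preprint of OpenAI \cite{OAI} gives an algebraic criterion for being Ramsey. These obstructions are not measurable. For large dilates in measurable sets of positive density, Magyar and Sun \cite{MS}, extending Bourgain \cite{Bou}, showed that lying on a sphere is sufficient.

Over finite fields, Graham's prediction was confirmed for simplices by Parshall \cite{Par}, and for non-degenerate configurations with one affine relation by Lyall, Magyar and Parshall \cite{LMP}. In a series of four papers ending with \cite{Sun}, Sun treated spherical configurations of any size in $\F_p^d$. His theorem requires the prime $p$ to be large in terms of the \emph{complexity} of the configuration, that is, the size of the integers in its affine relations. It therefore leaves open which configurations are Ramsey over a given field. We answer this question, in both its density and coloring forms.

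Let $\F=\F_q$ have odd characteristic $p$, and write $Q(x)=x_1^2+\dots+x_d^2$ on every $\F^d$. A \emph{configuration} is a tuple $X=(v_1,\dots,v_k)$ of $k\geq2$ distinct points of some $\F^n$. It is \emph{spherical} if $Q(v_i-z)$ is independent of $i$ for some $z\in\F^n$. A \emph{congruent copy} of $X$ in $\F^d$ is its image under an injective affine map, defined on the affine span of $X$, which preserves $Q(x-y)$. By Witt's theorem this is the usual notion when $n=d$.

\begin{defn}
A configuration is \emph{permutational} if it has a congruent copy, in some dimension, whose points are obtained from one vector by permuting coordinates.
\end{defn}

For example, every orbit of a group $H$ of linear isometries of order prime to $p$ is permutational. Indeed, map $v$ to $(hv)_{h\in H}$ repeated $m$ times, where $m|H|\equiv1\pmod p$. In general the property is decided by a finite system of linear equations over $\Z$; see the proof of Proposition \ref{criterion}.

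\begin{thm}[Classification]\label{main}
For all $k\geq2$ and $\e>0$ there is $\delta(k,\e)>0$ such that, for every odd $q$ and every $k$-point configuration $X$ over $\F_q$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is permutational.
\item For every $\e>0$ and all large $d$, every $E\subseteq\F_q^d$ with $|E|\geq\e q^d$ contains at least a proportion $\delta(k,\e)$ of the congruent copies of $X$ in $\F_q^d$.
\item For every $r$ there is $d$ such that every $r$-coloring of $\F_q^d$ has a monochromatic congruent copy of $X$.
\end{enumerate}
If these conditions fail, then every $\F_q^d$ can be partitioned into $(3k)^k$ sets, none of which contains a congruent copy of $X$.
\end{thm}

\begin{thm}[Permutational versus spherical]\label{sphere}
Let $q$ be a power of an odd prime $p$.
\begin{enumerate}[(i)]
\item Every permutational configuration over $\F_q$ is spherical.
\item Every spherical configuration with at most $p+1$ points is permutational.
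\item The unit sphere of $\F_q^8$ is not permutational.
\end{enumerate}
\end{thm}

The unit sphere is both spherical and transitive. So the analogues of the conjectures of Graham and of Leader, Russell and Walters fail over every finite field of odd order.

Over prime fields, one statement covers both a fixed field in large dimension and a fixed dimension over a large field.

\begin{thm}[Uniform version for prime fields]\label{uniform}
For all $k\geq2$ and $\e>0$ there are $\delta>0$ and $N_0$ with the following property. Let $p$ be an odd prime, $d\geq2k+1$ and $p^d\geq N_0$. If $X$ is a permutational $k$-point configuration over $\F_p$, then every $E\subseteq\F_p^d$ with $|E|\geq\e p^d$ contains at least a proportion $\delta$ of the congruent copies of $X$.
\end{thm}

If $X$ spans $m$ dimensions, there are $\gg_k p^{(m+1)d-m(m+1)/2}$ copies in all. Thus Theorems \ref{sphere}(ii) and \ref{uniform} contain \cite[Theorem 1.1]{Sun}. They remove the dependence on the complexity, which answers \cite[Question 1.2]{Sun}, and they replace the quadratic lower bound on $d$ by a linear one.

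Our proofs give no explicit thresholds for $d$ or $p^d$. They also leave two natural questions open.

\begin{ques}
What is the correct condition on $X$ when $d$ and $p$ are fixed and $q\to\infty$?
\end{ques}

\begin{ques}
How many points does the smallest spherical, non-permutational configuration over $\F_p$ have?
\end{ques}

\subsection{Strategy of the proof}
Call an affine copy of $X$ \emph{null} if $Q$ vanishes on the span of its differences. Dense sets contain many null copies, by the density Hales--Jewett theorem. Our central result, Theorem \ref{compare}, says that for permutational $X$ every set contains asymptotically the same proportion of the congruent copies as of the null copies.

Section \ref{s:alg} gives a dual description of permutational configurations and proves Theorem \ref{sphere}. Section \ref{s:red} deduces Theorems \ref{main} and \ref{uniform} from Theorem \ref{compare}. In Section \ref{s:gow} we control both counts by ordinary Gowers norms, as Magyar and Sun \cite{MS} do in the Euclidean setting. It then remains to compare the counts on structured functions.

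Over a fixed field these are non-classical polynomial phases. In Section \ref{s:poly} we build a generating family of polynomials, containing $Q$, for which every biased relation along linear forms is an identity. For prime fields this is essentially the near-orthogonality theorem of Hatami, Hatami and Lovett \cite{HHL}; see \cite{BB} for earlier work over other fields. Over large prime fields the structured functions are nilsequences. In Section \ref{s:nil} we treat $p$ as a formal variable, which reduces their joint distribution to polynomial identities in characteristic zero. The size of the coefficients of $X$ plays no role there. Section \ref{s:end} completes the proof, and Appendix \ref{s:app} states the results we quote.

\subsection{Definitions and notations}
\begin{itemize}
\item We write $e(t)=e^{2\pi it}$, and $\E$ for an average over a finite set. A function is \emph{$1$-bounded} if its modulus is at most $1$. The Gowers norms are $\Vert\cdot\Vert_{U^s}$.
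\item For a vector $x$ and a linear functional $\ell$, the map $u\mapsto\ell(u)x$ is $x\otimes\ell$.
\item Write $q=p^\kappa$. Let $W$ be the ring of integers of the unramified extension of $\Q_p$ with residue field $\F$. Let $\sigma$ be its Frobenius automorphism and $\tau\colon\F\to W$ the multiplicative (Teichm\"uller) lift.
\item Put $\Delta_hP(x)=P(x+h)-P(x)$. A map $P$ from an $\F_p$-vector space to an abelian group has \emph{degree at most $s$} if any $s+1$ such operators annihilate it. Its \emph{symbol} $D^sP(x_1,\dots,x_s)=\Delta_{x_1}\cdots\Delta_{x_s}P(0)$ is then symmetric and multi-additive.
\item Ultraproducts are taken along a non-principal ultrafilter on $\mathbb N$. An object is \emph{internal} if it is an ultralimit. A number is \emph{appreciable} if it is not infinitesimal.
\end{itemize}
Let $P$ have degree at most $s$, with $P(0)=0$. The identity $(1+\Delta_x)^p=1$ has the following standard consequences \cite{TZ}. If $s<p$ then $pP=0$. If $s\geq p$ then $pP$ has degree at most $s-p+1$, and
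\begin{equation}\label{contract}
D^sP(x,\dots,x,y_1,\dots,y_{s-p})=-D^{s-p+1}(pP)(x,y_1,\dots,y_{s-p}).
\end{equation}

\section{Algebraic properties of configurations}\label{s:alg}

\subsection{Gram forms}
Fix $X=(v_1,\dots,v_k)$. Let $u_i=(1,v_i)$, and let $A$ be the span of the $u_i$. Let $\one\in A^*$ be the first coordinate, and identify $A_0=\ker\one$ with the span of $X-X$. Let $\mathcal Q$ be the space of quadratic forms on $A_0$, and let $\beta_X=Q|_{A_0}$. For a linear map $L=(\ell_1,\dots,\ell_d)\colon A\to\F^d$, put
$$\Gram(L)=(Q\circ L)|_{A_0}=\textstyle\sum_j\ell_j^2\in\mathcal Q,$$
where restriction to $A_0$ is understood. Call $L$ a \emph{$\beta$-copy} if it is injective on $A_0$ and $\Gram(L)=\beta$. We identify $L$ with the tuple $(Lu_i)_i$. Congruent copies are then $\beta_X$-copies, and null copies are $0$-copies.

Call $\beta\in\mathcal Q$ \emph{spherical} if it extends to a quadratic form on $A$ vanishing at every $u_i$. The zero form is spherical. The next two lemmas hold over any field of characteristic different from $2$.

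\begin{lem}\label{rho}
$\Gram(L)$ is spherical if and only if there is $\rho\in A^*$ with $Q(Lu_i)=\rho(u_i)$ for all $i$. In particular, $X$ is spherical if and only if $\beta_X$ is.
\end{lem}
\begin{proof}
The extensions of $\Gram(L)$ to $A$ are exactly the forms $Q\circ L-\one\cdot\rho$. Moreover $X$ is spherical exactly when $Q$ agrees on $X$ with an affine function.
\end{proof}

\begin{lem}\label{witt}
Suppose that $\F^d$ contains $k$ orthogonal hyperbolic planes, as it does if $\F$ is finite and $d\geq2k+1$. For every $\beta\in\mathcal Q$ there are a $\beta$-copy $L_\beta$ and an isotropic vector $h_0\notin L_\beta(A_0)$ orthogonal to $L_\beta(A_0)$. The group $\F^d\rtimes SO_d$ acts transitively on the $\beta$-copies.
\end{lem}
\begin{proof}
Write $\beta(a)=b(a,a)$ with $b$ bilinear. The map $a\mapsto(a,b(a,\cdot))$ embeds $A_0$ isometrically in the hyperbolic space $A_0\oplus A_0^*$, which uses at most $k-1$ planes. Take $h_0$ in the remaining plane. Witt's theorem gives transitivity of $\F^d\rtimes O_d$, and a reflection in the remaining plane corrects the determinant.
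\end{proof}

\subsection{A dual criterion}
Consider functions $g_1,\dots,g_k\colon\F\to\R/\Z$ and a homomorphism $\lambda\colon\mathcal Q\to\R/\Z$ such that
\begin{equation}\label{obstruction}
g_1(\ell(u_1))+\dots+g_k(\ell(u_k))=\lambda(\ell^2)\quad\text{for all }\ell\in A^*.
\end{equation}
The coloring in the next proof follows the pattern of \cite{E73}.

\begin{prop}\label{criterion}
$X$ is permutational if and only if every solution of (\ref{obstruction}) has $\lambda(\beta_X)=0$. Otherwise every $\F^d$ has a $(3k)^k$-coloring with no monochromatic congruent copy of $X$.
\end{prop}
\begin{proof}
Given a solution, put $G_i(x)=\sum_jg_i(x_j)$ for $x\in\F^d$. Apply (\ref{obstruction}) to the coordinates of a congruent copy $L$, and to the multiples of $\one$. This gives
$$\textstyle\sum_iG_i(Lu_i)=\lambda(\beta_X),\qquad\sum_iG_i(x)=0\quad\text{for all }x.$$
If the points $Lu_i$ are rearrangements of each other, then $G_i(Lu_i)=G_i(Lu_1)$, and so $\lambda(\beta_X)=0$.

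If $\lambda(\beta_X)\neq0$, multiply the solution by an integer so that $\lambda(\beta_X)$ has distance at least $1/3$ from $0$. Divide $\R/\Z$ into $3k$ equal half-open arcs, and color $x$ by the arcs containing $G_1(x),\dots,G_k(x)$. The two identities exclude a monochromatic copy.

Conversely, suppose that every solution has $\lambda(\beta_X)=0$. Consider the homomorphism
$$\Z[A^*]\to\Z[\F]^k,\qquad [\ell]\mapsto([\ell(u_1)],\dots,[\ell(u_k)]).$$
Let $\mathcal S\subseteq\mathcal Q$ be the group of forms $\sum_\ell n(\ell)\ell^2$ with $n$ in its kernel. If $\lambda$ vanishes on $\mathcal S$, then $[\ell]\mapsto\lambda(\ell^2)$ factors through the image. As $\R/\Z$ is divisible, it extends to $\Z[\F]^k$, which gives a solution of (\ref{obstruction}). Hence $\beta_X\in\mathcal S$.

Write $\beta_X=\sum n(\ell)\ell^2$ with $n$ in the kernel. Choose $M$ with $n(\ell)+pM>0$ for all $\ell$, and let $L$ have each $\ell\in A^*$ as a coordinate exactly $n(\ell)+pM$ times. Then $L$ is a $\beta_X$-copy. Every element of $\F$ occurs exactly $pM|A^*|/q$ times in each $Lu_i$, so $X$ is permutational.
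\end{proof}

\subsection{Proof of Theorem \ref{sphere}}
Part (i) follows from Lemma \ref{rho}, since $Q$ is invariant under rearrangement.

For Part (ii), take a solution of (\ref{obstruction}) and fix $i$. For each $j\neq i$ choose $\ell_j$ with $\ell_j(u_j)=0$ and $\ell_j(u_i)=1$. Difference (\ref{obstruction}) $p$ times along arbitrary multiples of the $\ell_j$, using each $j$ at least once. This is possible since $k-1\leq p$. It removes each $g_j$ with $j\neq i$, and it removes the right side since $p\geq3$. So $g_i$ has degree less than $p$.

We may assume that all $g_i(0)=0$. Then the $g_i$ take values in $p^{-1}\Z/\Z\cong\F_p$. Write $g_i(t)=\sum_{m<q}c_{i,m}t^m$ with $c_{i,m}\in\F$, and write $\lambda=\Tr\circ\lambda'$ with $\lambda'$ linear over $\F$. Replacing $\ell$ by $t\ell$ and comparing coefficients of $t^2$, we get
$$\lambda'(\ell^2)=\textstyle\sum_ic_{i,2}\,\ell(u_i)^2.$$
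Squares span the quadratic forms on $A$, so $\lambda'$ vanishes on all spherical forms. Now apply Proposition \ref{criterion}.

For Part (iii), give $\F^3\oplus(\F^3)^*$ the quadratic form $(v,\phi)\mapsto\phi(v)$, and let $X$ be its zero set. This space embeds isometrically in $\F^7$, so the unit sphere of $\F^8$ contains a copy of $X$. It suffices to show that $X$ is not permutational. Suppose that $w\mapsto(a_j+\ell_j(w))_j$, with $\ell_j$ linear, is a congruence taking $X$ to rearrangements of one vector.

Define $g\colon\F\to W/p^2W$ by $g(t)=\tilde t^{\,2p}$, where $\tilde t$ is any lift of $t$. Then $\sum_jg(a_j+\ell_j(w))$ is constant on $X$. In the expansion of $(\tilde a+\tilde t_0+\dots+\tilde t_p)^{2p}$, a term involving every $\tilde t_r$ has coefficient divisible by $p^2$ unless some $\tilde t_r$ has exponent $p$. Therefore
$$\Delta_{t_0}\cdots\Delta_{t_p}g(a)=\frac{(2p)!}{p!}\sum_{r=0}^p\tilde t_r^{\,p}\prod_{r'\neq r}\tilde t_{r'}.$$
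The constant $(2p)!/p!$ is divisible by $p$ exactly once. So if the span of $h_0,\dots,h_p$ lies in $X$, then
$$\sum_{r=0}^pT_r=0\ \text{ in }\F,\qquad\text{where }T_r=\sum_j\ell_j(h_r)^p\prod_{r'\neq r}\ell_j(h_{r'}).$$
It follows that $T_0=0$. For $q=p$ this is because all $T_r$ are equal. For $q>p$, replacing $h_0$ by $ch_0$ with $c\notin\F_p$ gives $(c^p-c)T_0=0$.

Let $x,y,z$ be the standard basis of $\F^3$, with dual basis $x^*,y^*,z^*$. For a form $G$ of degree $p$ in $\F_p[x,y,z]$ and $\phi\in(\F_p^3)^*$, put
$$T(G\otimes\phi)=\sum_jG(\ell_j(x),\ell_j(y),\ell_j(z))\,\ell_j(\phi)^p.$$
This is $\F_p$-bilinear. We have shown that $T$ vanishes on the span $\mathcal D$ of the tensors $h_1\cdots h_p\otimes\phi$ with all $h_r\in\F_p^3\cap\ker\phi$. The diagonal subgroup of $GL_3(\F_p)$ preserves $\mathcal D$ and has order prime to $p$. So $\mathcal D$ contains the invariant part of each of its elements. The invariant parts of $(x-y)z^{p-1}\otimes(x^*+y^*)$ and $(x-z)y^{p-1}\otimes(x^*+z^*)$ are
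$$b_1=xz^{p-1}\otimes x^*-yz^{p-1}\otimes y^*,\qquad b_2=xy^{p-1}\otimes x^*-zy^{p-1}\otimes z^*.$$
Since $(y-z)^{p-1}=\sum_{i=0}^{p-1}y^iz^{p-1-i}$, the invariant part of
$$(x-z)(y-z)^{p-1}\otimes(x^*+y^*+z^*)$$
is $b_1+b_2-z^p\otimes z^*$. Hence $z^p\otimes z^*\in\mathcal D$. But
$$T(z^p\otimes z^*)=\Bigl(\sum_j\ell_j(z)\ell_j(z^*)\Bigr)^p=2^{-p}\neq0,$$
a contradiction. \qed

\section{Reduction to a comparison theorem}\label{s:red}

For $d\geq2k+1$ and functions $f_i\colon\F^d\to\mathbb C$, let $\Lambda_\beta(f_1,\dots,f_k)$ be the average of $\prod_if_i(Lu_i)$ over all $\beta$-copies $L$ in $\F^d$.

\begin{thm}[Comparison theorem]\label{compare}
Let $k\geq2$ and $\eta>0$. The inequality
$$|\Lambda_{\beta_X}(f_1,\dots,f_k)-\Lambda_0(f_1,\dots,f_k)|\leq\eta$$
holds for all $1$-bounded $f_i$ in each of the following cases:
\begin{enumerate}[(a)]
\item $X$ is a permutational $k$-point configuration over $\F_q$, and $d\geq d_0(q,k,\eta)$;
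\item $X$ is a spherical $k$-point configuration over $\F_p$, $p\geq p_0(k,\eta)$, and $d\geq2k+1$.
\end{enumerate}
\end{thm}

\begin{lem}\label{null}
There is $\delta_0(k,\e)>0$ such that, if $d\geq2k+1$ and $|E|\geq\e q^d$, then
$$\Lambda_0(1_E,\dots,1_E)\geq\delta_0-q^{k-1-\lfloor(d-1)/2\rfloor}.$$
\end{lem}
\begin{proof}
By the density Hales--Jewett theorem \cite{FK}, there is $n=n(k,\e)$ such that every subset of $\{1,\dots,k\}^n$ of density at least $\e/2$ contains a combinatorial line. Fix a totally isotropic subspace $V\subseteq\F^d$ of dimension $\lfloor(d-1)/2\rfloor$. Choose $L_1,\dots,L_n\in\Hom(A,V)$ and an affine isometry $\iota$ of $\F^d$ uniformly and independently.

For each word $w\in\{1,\dots,k\}^n$, the point $\iota(\sum_jL_ju_{w_j})$ is uniform in $\F^d$. So with probability at least $\e/2$, the words mapped into $E$ have density at least $\e/2$. Hence some fixed line is mapped into $E$ with probability at least $\delta_0=\e/(2(k+1)^n)$.

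The image of this line is $(\iota(b+Lu_i))_i$, where $L$ is uniform in $\Hom(A,V)$ and $(b,L)$ is independent of $\iota$. The probability that $L$ is not injective on $A_0$ is at most $q^{k-1}/|V|$. Conditioned on injectivity, the image is a uniformly random null copy, by Lemma \ref{witt}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniform} assuming Theorem \ref{compare}]
Take $\delta=\delta_0/2$ and $\eta=\delta_0/4$. For $d\geq2k+1$, the error term in Lemma \ref{null} tends to $0$ as $q^d\to\infty$.

In Theorem \ref{main}, (i) implies (ii) by case (a) and Lemma \ref{null}, and (ii) implies (iii) by the Pigeonhole Principle. The remaining assertions follow from Proposition \ref{criterion}.

In Theorem \ref{uniform}, if $p\geq p_0$ we use case (b) and Theorem \ref{sphere}(i). Choose $N_0$ so large that $p^d\geq N_0$ forces $d\geq d_0(p,k,\eta)$ for each of the finitely many primes $p<p_0$. Case (a) then covers these primes.
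\end{proof}

\section{Bounding the averages by Gowers norms}\label{s:gow}

\begin{lem}\label{cs}
Let $V$ be a finite $\F$-vector space, let $f_1,\dots,f_k$ be $1$-bounded functions on $V$, and let $w$ be a $1$-bounded function of $L|_{A_0}$. Then for every $i$,
$$\Bigl|\E_{L\in\Hom(A,V)}w(L)\prod_jf_j(Lu_j)\Bigr|\leq\Vert f_i\Vert_{U^k(V)}.$$
\end{lem}
\begin{proof}
For $j\neq i$ choose $\ell_j$ with $\ell_j(u_j)=0$ and $\ell_j(u_i)=1$, and put $\ell_i=\one$. Replace $L$ by $L+\sum_jh_j\otimes\ell_j$ and average over $h_1,\dots,h_k\in V$. Each factor except $f_i(Lu_i+h_1+\dots+h_k)$ is independent of some $h_j$. Apply the Cauchy--Schwarz inequality $k$ times.
\end{proof}

\begin{lem}\label{control}
Let $\F=\F_p$ and $d=2k+1$. There is $s=s(k)$ with the following property. If the $f_i$ are $1$-bounded, $|\Lambda_\beta(f_1,\dots,f_k)|\geq\eta$ for some $\beta\in\mathcal Q$, and $p$ is large in terms of $k$ and $\eta$, then $\Vert f_i\Vert_{U^s}\gg_{k,\eta}1$ for every $i$.
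\end{lem}
\begin{proof}
For a subspace $V$, write $\Vert f\Vert_{s,V}^{2^s}=\E_x\Vert f(x+\cdot)\Vert_{U^s(V)}^{2^s}$. Let $(L,h)$ be the image of $(L_\beta,h_0)$ under a random affine isometry, which acts on $h_0$ by its linear part. For every $\ell\in A^*$, the map $L+h\otimes\ell$ is a uniformly random $\beta$-copy. Also $h$ is a uniformly random nonzero isotropic vector, and $Lu_i$ is uniform and independent of $h$. Averaging over $\ell$ and using Lemma \ref{cs} on the line $\F h$, we obtain
$$\eta\leq\E_h\Vert f_i\Vert_{k,\F h}.$$
Apply Theorem \ref{bessel} $\lceil\log_2d\rceil$ times. This gives $\E_V\Vert f_i\Vert_{s,V}\gg_{k,\eta}1$, where $V$ is a sum of at least $d$ independent random isotropic lines. A hyperplane contains a proportion $O(1/p)$ of the isotropic vectors. Hence $V=\F^d$ with probability $1-O_k(1/p)$.
\end{proof}

The next lemma is the familiar replacement by dual functions, called stashing in \cite{Man2}. Its functions are internal, on an ultraproduct of finite vector spaces.

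\begin{lem}\label{dual}
Let $B$ be an internal $k$-linear form. Suppose that for $1$-bounded $f_1,\dots,f_k$ and each $i$, we have $|B(f_1,\dots,f_k)|\leq2\E|f_i|$, and $B(f_1,\dots,f_k)$ is infinitesimal whenever $\Vert f_i\Vert_{U^s}$ is. Let $\Psi$ be a class of $1$-bounded functions such that every $1$-bounded function of appreciable $U^s$ norm correlates appreciably with a member of $\Psi$. If $B$ is infinitesimal on $\Psi^k$, then it is infinitesimal on all $1$-bounded tuples.
\end{lem}
\begin{proof}
Suppose that $B(f_1,\dots,f_k)=\E f_1D$ is appreciable, where $|D|\leq2$. Then $B(\overline D/2,f_2,\dots,f_k)=\E|D|^2/2$ is appreciable, and hence so is $\Vert\overline D\Vert_{U^s}$. Thus $B(\psi,f_2,\dots,f_k)=\E\psi D$ is appreciable for some $\psi\in\Psi$. Repeat this in the other positions.
\end{proof}

\section{Equidistribution of polynomials over a fixed field}\label{s:poly}

In this section $\F$ is fixed, and $G$ is an ultraproduct of spaces $\F^d$ with $d\to\infty$. Let $\T=W[1/p]/W$. We identify $\F$ with the $p$-torsion of $\T$ through $t\mapsto\tau(t)/p$. We identify the $\sigma$-fixed part of $\T$ with $\Q_p/\Z_p\subseteq\R/\Z$, and write $\Tr=\sum_{j<\kappa}\sigma^j$.

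A \emph{polynomial} is an internal map $P$ from $G$ to a finite subgroup of $\T$ which has finite degree and satisfies $P(0)=0$. Its symbol takes values in $\F$. Since $\T\cong(\Q_p/\Z_p)^\kappa$, Theorem \ref{tz} applies to polynomials one coordinate at a time.

\subsection{Types and symbols}
A \emph{type} is a finite multiset $\mu$ of elements of $\Z/\kappa\Z$; its size is $|\mu|$. A \emph{monomial of type} $\{j_1,\dots,j_s\}$ is a function $t_{i_1}^{p^{j_1}}\cdots t_{i_s}^{p^{j_s}}$ of the coordinates. The same function may have several types. The expression is \emph{reduced} if no factor occurs $p$ times. The distinct monomial functions $M$ on $\F^n$ form a basis of all $\F$-valued functions. Hence the functions $\tau(M)$ form a basis of all $W$-valued functions.

A \emph{merge} replaces $p$ copies of $j$ in a type by one copy of $j+1$. Write $\nu\to_c\mu$ if $c$ merges lead from $\nu$ to $\mu$. In this case $|\nu|=|\mu|+c(p-1)$, and every monomial of type $\mu$ is also a monomial of type $\nu$.

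An internal multi-additive form $S\colon G^s\to\F$ is uniquely a sum of \emph{components} $S_{\bj}$, indexed by $\bj\in(\Z/\kappa\Z)^s$, with
$$S_{\bj}(t_1x_1,\dots,t_sx_s)=t_1^{p^{j_1}}\cdots t_s^{p^{j_s}}S_{\bj}(x_1,\dots,x_s).$$
Each component is an $\F$-linear combination of dilates of $S$. If $S$ is symmetric and its first $p$ arguments are set equal, the components with $(j_1,\dots,j_p)$ non-constant cancel in cyclic orbits of size $p$. So (\ref{contract}) gives
\begin{equation}\label{contract2}
(D^sP)_{(j,\dots,j,\bj')}(x,\dots,x,\mathbf y)=-\bigl(D^{s-p+1}(pP)\bigr)_{(j+1,\bj')}(x,\mathbf y).
\end{equation}

For $s\geq2$, call $S$ \emph{negligible} if it is a finite sum of products $S'((x_r)_{r\in I})S''((x_r)_{r\notin I})$ of internal multi-additive forms, with $I$ a nonempty proper subset of $\{1,\dots,s\}$. Negligible forms are closed under linear combinations, under linear substitutions in each variable, and under taking components. By Theorem \ref{prank}, $S$ is negligible if and only if each of its coordinates over $\F_p$ has appreciable bias.

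\begin{lem}\label{diag}
Let $s\geq p+1$ and let $S$ be negligible. If $S(x,\dots,x,y_1,\dots,y_{s-p})$ is multi-additive, then it is negligible.
\end{lem}
\begin{proof}
In each product making up $S$, take the factor that does not involve $y_{s-p}$. These factors give finitely many polynomial equations of bounded degree over $\F_p$ in $(x,y_1,\dots,y_{s-p-1})$, all satisfied at $0$. By Warning's theorem their solution set has appreciable density. On that set the form vanishes for every $y_{s-p}$. So each of its coordinates has appreciable bias.
\end{proof}

\subsection{A generating family}
Let $\mathcal P_\mu$ be the $\F$-vector space of internal sums $R=\sum_Mc_MM$ of reduced monomials of type $\mu$ on $G$. For such $R$ and $a\geq0$, define
$$R^{(a)}=p^{-a-1}\sum_M\tau(c_M)\tau(M)\pmod W.$$
Then $R^{(0)}=R$, $pR^{(a+1)}=R^{(a)}$, and $\sigma(R^{(a)})=(\sigma R)^{(a)}$.

\begin{lem}\label{expand}
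Let $R\in\mathcal P_\mu$ with $|\mu|\geq1$, and let $L\colon\F^n\to G$ be linear. Then $R^{(a)}\circ L$ is a $W$-linear combination of functions $p^{c-a-1}\tau(M)$, where $0\leq c\leq a$ and $M$ has a type $\nu\to_c\mu$.

Consequently $R^{(a)}$ has degree at most $s=|\mu|+a(p-1)$, and $(D^sR^{(a)})_{\bj}=0$ unless $\{j_1,\dots,j_s\}\to_a\mu$.
\end{lem}
\begin{proof}
For a linear form we have
$$\tau\Bigl(\sum_rb_rt_r\Bigr)\equiv\Bigl(\sum_r\tau\bigl((b_rt_r)^{p^{-a}}\bigr)\Bigr)^{p^a}\pmod{p^{a+1}}.$$
Expand the right side. Consider the term with exponents $i_1+\dots+i_n=p^a$, and write each $i_r$ in base $p$. By Legendre's formula, the valuation of its multinomial coefficient is the number $c$ of carries in this addition. The digits express $\prod_rt_r^{i_rp^{-a}}$ as a monomial of some type $\nu$. Each carry is a merge, so $\nu\to_c\{0\}$. Applying powers of $\sigma$ and multiplying gives the first assertion for each monomial of $R$. The combinations in question form a finite group, so the assertion passes to internal sums.

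Now take $L(t)=\sum_rt_rx_r$. Every monomial that occurs has at most $s$ factors. For $n=s+1$, none involves all the variables. Thus $\Delta_{x_1}\cdots\Delta_{x_{s+1}}R^{(a)}(0)=0$ for all $x_r$, which gives the degree bound. For $n=s$, a monomial involving all the variables must be $\prod_rt_r^{p^{j_r}}$ with $c=a$. This gives the last assertion.
\end{proof}

For $|\mu|\geq2$, let $\mathcal P^0_\mu$ be the subspace of those $R\in\mathcal P_\mu$ for which $D^{|\mu|}R$ is negligible. By Lemma \ref{expand} and symmetry, it is equivalent to require that one component of type $\mu$ be negligible. Choose $\mathcal B_\mu\subseteq\mathcal P_\mu$ forming a basis modulo $\mathcal P^0_\mu$, in such a way that $\sigma$ permutes $\mathcal B=\bigcup_\mu\mathcal B_\mu$ and $Q\in\mathcal B$.

To make this choice, take one type $\mu$ in each orbit of $\sigma$. By Galois descent, $\mathcal P_\mu$ is spanned by elements fixed by the stabilizer of $\mu$. Choose $\mathcal B_\mu$ among them and transport it by $\sigma$. The type $\{0,0\}$ of $Q$ has trivial stabilizer, and $Q\notin\mathcal P^0_{\{0,0\}}$ because $d\to\infty$, so $Q$ can be included.

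Let $\mathcal R_s$ be the $W$-span of the $R^{(a)}$ with $R\in\mathcal B_\mu$ and $|\mu|+a(p-1)\leq s$. Let $\mathcal R$ be the sum of all $\mathcal R_s$ and the module of internal additive maps $G\to\F$. It is stable under $\sigma$.

\begin{lem}\label{generate}
Every polynomial is a function of finitely many elements of $\mathcal R$.
\end{lem}
\begin{proof}
Let $\mathcal L_s$ be the group of polynomials of degree at most $s$ which are functions of finitely many polynomials of degree less than $s$. It suffices to show, by induction on $s\geq2$, that every $P$ of degree at most $s$ lies in $\mathcal R_s+\mathcal L_s$.

We first find $P_1\in\mathcal R_s+\mathcal L_s$ with $pP_1=pP$. If $s<p$, take $P_1=0$. If $s=p$, then $\phi=pP$ is additive. The map $t\mapsto\tau(t)/p^2$ has degree at most $p$ by Lemma \ref{expand}, so we may take $P_1=\tau(\phi)/p^2\in\mathcal L_p$. If $s>p$, then $pP\in\mathcal R_{s-p+1}+\mathcal L_{s-p+1}$ by induction. The first summand lies in $p\mathcal R_s$ by construction, and the second lies in $p\mathcal L_s$ by Theorem \ref{tz}(iii).

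Now $P-P_1$ is $\F$-valued. So it is a combination of products of at most $s$ additive maps, and it belongs to $\sum_{|\mu|\leq s}\mathcal P_\mu$. If $|\mu|<s$ then $\mathcal P_\mu\subseteq\mathcal L_s$. If $|\mu|=s$ then $\mathcal P_\mu\subseteq\mathcal R_s+\mathcal P_\mu^0$, and $\mathcal P_\mu^0\subseteq\mathcal L_s$ by Theorem \ref{tz}(ii).
\end{proof}

\subsection{The equidistribution dichotomy}

\begin{prop}\label{dichotomy}
Let $P_u\in\mathcal R$ for $u\in A$, and suppose that $\Phi(L)=\sum_{u\in A}P_u(Lu)$ takes values in $\Q_p/\Z_p$. If $\E_{L\in\Hom(A,G)}e(\Phi(L))$ is appreciable, then $\Phi=0$.
\end{prop}
\begin{proof}
Write
$$\Phi(L)=\Phi_1(L)+\sum_{R\in\mathcal B'}\sum_{u\in A}\omega_R(u)R^{(a_R)}(Lu),$$
where $\Phi_1$ is additive, $\mathcal B'\subseteq\mathcal B$ is finite, and $\omega_R\colon A\to W$. Choose this expression so that $\sum_R(a_R+1)$ is minimal. If $\mathcal B'$ is empty, then $\Phi$ is additive and the result is clear. Suppose that it is not empty.

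Let $\mu_R$ be the type of $R$. Let $s\geq2$ be the maximum of $|\mu_R|+a_R(p-1)$, and let $\mathcal B''$ be the set of $R$ attaining it. Among these choose $R_0$ with $a=a_{R_0}$ maximal, and put $\mu=\mu_{R_0}$.

By the monotonicity of the Gowers norms, $D^sΦ$ has appreciable bias, so it is negligible. Fix $\ell_1,\dots,\ell_s\in A^*$, and fix $\bj$ with $\{j_1,\dots,j_s\}\to_a\mu$. Evaluate $D^s\Phi$ at $(x_1\otimes\ell_1,\dots,x_s\otimes\ell_s)$ and take the component $\bj$. We find that
$$\sum_{R\in\mathcal B''}c_R\,(D^sR^{(a_R)})_{\bj}\ \text{ is negligible, where }\ c_R=\sum_u\omega_R(u)\prod_r\ell_r(u)^{p^{j_r}}\in\F.$$
Apply (\ref{contract2}) and Lemma \ref{diag} along the $a$ merges, permuting the arguments as needed. Every step starts from at least $p+1$ variables, since $|\mu|\geq2$. Hence
$$\sum_{R\in\mathcal B''}c_R\,\bigl(D^{|\mu|}(p^aR^{(a_R)})\bigr)_{\bj'}$$
is negligible for some $\bj'$ of type $\mu$. The terms with $a_R<a$ vanish. In the others $p^aR^{(a_R)}=R$, and they vanish unless $\mu_R=\mu$. Thus $\sum_{R\in\mathcal B''\cap\mathcal B_\mu}c_RR\in\mathcal P^0_\mu$, which forces $c_{R_0}=0$.

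Choose coordinates on $A$, and regard $\omega=\omega_{R_0}$ as a linear functional on $W$-valued functions. We have shown that $\omega(\tau(M))\in pW$ for every monomial $M$ having a type $\nu\to_a\mu$. This includes every monomial having a type $\nu\to_c\mu$ with $c\leq a$. Since the $\tau(M)$ form a basis, there is $\omega'\colon A\to W$ with $p\omega'(\tau(M))=\omega(\tau(M))$ for all these $M$. By Lemma \ref{expand},
$$\sum_u\omega(u)R_0^{(a)}(Lu)=\sum_u\omega'(u)\,pR_0^{(a)}(Lu)\quad\text{for all }L.$$
So we can lower $a_{R_0}$, or discard $R_0$ if $a=0$. This contradicts minimality.
\end{proof}

\section{Equidistribution of nilsequences over large prime fields}\label{s:nil}

Throughout this section $d=2k+1$.

\subsection{Identities satisfied by spherical copies}

\begin{lem}\label{identity}
Work over an algebraically closed field $K$ of characteristic zero, and let $\beta\in\mathcal Q$ be spherical. Suppose that $P_1,\dots,P_k\in K[x_1,\dots,x_d]$ satisfy $\sum_iP_i(Lu_i)=0$ for every $\beta$-copy $L$. Then the same holds for every linear $L\colon A\to K^d$ with $\Gram(L)$ spherical.
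\end{lem}
\begin{proof}
We prove this for expressions $\sum_iP_i(Lu_i,Q(Lu_i))$ with $P_i\in K[x,z]$, by induction on the largest degree $m$ of the $P_i$. The case $m=0$ is trivial. Let $H=(H_1,\dots,H_k)$ consist of the homogeneous parts of degree $m$, and let
$$C=\Bigl\{c\in K^k\colon\textstyle\sum_ic_i\,r(u_i)=0\text{ for all forms $r$ of degree $m$ on }A\Bigr\}.$$

Let $h\neq0$ be isotropic and let $z\in K$. By Lemma \ref{witt} and an affine isometry, there is a $\beta$-copy $L$ such that $h$ is orthogonal to $L(A_0)$, $h\notin L(A_0)$, and $2h\cdot Lu_i=z$ for all $i$. For $\ell\in A^*$ and $t\in K$, the map $L+th\otimes\ell$ is again a $\beta$-copy. Therefore
$$\sum_iP_i\bigl(Lu_i+t\ell(u_i)h,\ Q(Lu_i)+t\ell(u_i)z\bigr)=0.$$
The coefficient of $t^m$ is $\sum_iH_i(h,z)\ell(u_i)^m$. As $m$-th powers span the forms of degree $m$, we get $H(h,z)\in C$.

Let $\Pi$ be a linear projection of $K^k$ onto $C$. Since $Q$ is irreducible, $H-\Pi H=Q(x)H'$ for a tuple $H'$ of degree at most $m-2$. So the tuple
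$$P-\Pi H-(Q(x)-z)H'$$
has degree less than $m$. It remains to check that $\Pi H$ contributes zero whenever $\Gram(L)$ is spherical. By Lemma \ref{rho}, $(Lu_i,Q(Lu_i))$ is then the value at $u_i$ of a linear map on $A$. So the contribution vanishes by the definition of $C$.
\end{proof}

\subsection{Periodic nilsequences}
Let $N/\Gamma$ be a nilmanifold, with $N$ connected and simply connected. Let $Y$ be a linear map from $\R^d$ to an abelian subalgebra of the Lie algebra of $N$, with $\exp Y(\Z^d)\subseteq\Gamma$. For a $1$-bounded Lipschitz function $\Theta$ on $N/\Gamma$, the formula
\begin{equation}\label{nilseq}
\psi(x)=\Theta\bigl(\exp(Y(x)/p)\Gamma\bigr)
\end{equation}
defines a function on $\F_p^d$. The next proof is Manners's periodization construction \cite{Man1}, in $d$ variables.

\begin{lem}\label{periodic}
Let $f\colon\F_p^d\to\mathbb C$ be $1$-bounded with $\Vert f\Vert_{U^s}\geq\eta$, and let $p$ be large. Then $|\E f\overline\psi|\gg_{d,s,\eta}1$ for some $\psi$ as in (\ref{nilseq}). Here $N/\Gamma$ comes from a finite list, and $\Theta$ has bounded Lipschitz norm, in terms of $d,s,\eta$.
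\end{lem}
\begin{proof}
Cut $\F_p^d$ into $5^d$ boxes of side at most $p/4$. By the triangle inequality, the restriction of $f$ to one of them has $U^s$ norm at least $5^{-d}\eta$. Using a smooth partition of unity instead, with $O_d(1)$ pieces, we obtain a translate $f'$ of $f$ and a smooth $1$-bounded $\chi$ supported in $[1/4,1/2]^d$, of bounded Lipschitz norm, such that $f'(x)\chi(x/p)$ has $U^s$ norm $\gg_d\eta$. On $[p/4,p/2]^d$ the map $x\mapsto\sum_jx_jp^{j-1}$ is a Freiman isomorphism into $\Z$. So by Theorem \ref{gtz}, $f'$ correlates with $\chi(x/p)\Theta_0(\phi(x/p)\Gamma_0)$. Here $\phi$ is a polynomial map from $\R^d$ to a filtered nilpotent Lie group $N_0$.

The polynomial maps $\R^d\to N_0$ adapted to the filtration form a simply connected nilpotent Lie group $\mathcal N$, with the Taylor coefficients as coordinates. Those mapping $\Z^d$ into $\Gamma_0$ form a lattice $\mathcal G$. Let $N=\mathcal N\rtimes\R^d$ and $\Gamma=\mathcal G\rtimes\Z^d$, where $y\in\R^d$ is written $T^y$ and acts by $T^y\phi T^{-y}=\phi(\cdot-y)$. This action is unipotent, so $N$ is nilpotent. The formula
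$$\Theta_1(\phi'T^y\Gamma)=\chi(y)\Theta_0(\phi'(y)\Gamma_0)\qquad(\phi'\in\mathcal N,\ y\in[0,1)^d)$$
defines a Lipschitz function on $N/\Gamma$. Thus $f$ correlates with $\Theta_1(gT^{x/p}\Gamma)$ for some $g\in N$, which also absorbs the translation. Write $g=b\gamma$ with $b$ bounded and $\gamma\in\Gamma$. Then take $\Theta=\Theta_1(b\,\cdot)$ and $Y(x)=\log(\gamma T^x\gamma^{-1})$.
\end{proof}

\subsection{The joint equidistribution theorem}
Now let $p\in\sZ$ be an ultralimit of primes tending to infinity. Then $\F=\sZ/p\,\sZ$ has characteristic zero.

\begin{prop}\label{joint}
Let $X$ be a spherical $k$-point configuration over $\F$. Let $\psi_1,\dots,\psi_k$ be ultralimits of functions (\ref{nilseq}) on fixed nilmanifolds $N_i/\Gamma_i$, with bounded Lipschitz norms. Then $\Lambda_{\beta_X}(\psi_1,\dots,\psi_k)-\Lambda_0(\psi_1,\dots,\psi_k)$ is infinitesimal.
\end{prop}
\begin{proof}
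\textbf{Step 1: parametrization.} The form $Q$ is isotropic over $\F$. The unipotent radicals of the stabilizers of two non-orthogonal isotropic lines are affine spaces over $\F$, and they generate the simple algebraic group $SO_d$. So a finite product of them gives a polynomial map $g$ from an affine space to $SO_d$, defined over $\F$ and surjective over $\overline\F$ \cite[Proposition 2.2]{Bor}. For $\beta\in\{\beta_X,0\}$ and an affine isometry $\iota$, put
$$\pi^\beta(y)=\bigl(\iota(y'+g(y'')L_\beta u_i)\bigr)_{i\leq k},\qquad y=(y',y'')\in\F^m.$$
By Lemma \ref{witt}, averaging over $y$ and $\iota$ gives $\Lambda_\beta$, and over $\overline\F$ the image of $\pi^\beta$ is the set of all $\beta$-copies. Fix $\iota$. Put $N/\Gamma=\prod_iN_i/\Gamma_i$ and $Y(x_1,\dots,x_k)=(Y_i(x_i))_i$, where $Y_i$ is the map defining $\psi_i$. We show that $\exp(Y(\pi^\beta(y))/p)\Gamma$ equidistributes in the same sub-nilmanifold for both values of $\beta$.

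\textbf{Step 2: factorization.} Let $\mathfrak n=\bigoplus_i\mathfrak n_i$ be the rational Lie algebra of $N$. Choose a lattice $\mathfrak l\subseteq\log\Gamma$ in $\mathfrak n$ that is closed under each term of the Baker--Campbell--Hausdorff formula. Any sufficiently divisible multiple of a lattice will do. Multiplying $Y$ by an integer congruent to $1$ modulo $p$ does not change the $\psi_i$. So we may assume that $Y$ has coefficients in $\mathfrak l\otimes\sZ$.

The ring $\mathcal O=\varprojlim_M\sZ/p^M\,\sZ$, with $M$ running over the standard integers, is a complete discrete valuation ring with residue field $\F$. By Cohen's structure theorem we may identify it with $\F[[p]]$. This identification need not be internal. We use only two properties of the natural map from $\sZ[1/p]=\bigcup_Mp^{-M}\,\sZ$ to $\F((p))$: its image is dense, and the preimage of $\mathcal O$ is $\sZ$.

Put $\mathcal O^-=p^{-1}\F[p^{-1}]$. Then $\F((p))=\mathcal O^-\oplus\mathcal O$, and both summands are closed under multiplication. By induction on the nilpotency class, splitting the central error at each step, we obtain
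$$\exp(Y_i(x)/p)=\exp(Z_i(x))\exp(Z_i^+(x)),\qquad Z_i\in\mathfrak n_i\otimes\mathcal O^-[x],\quad Z_i^+\in\mathfrak n_i\otimes\mathcal O[x].$$
Since $\mathcal O^-\cap\mathcal O=0$, we have $Z_i(0)=0$. Write $Z=(Z_i(x_i))_i$ and $Z^+=(Z_i^+(x_i))_i$.

Let $\xi\colon\mathfrak n\to\Q$ be linear. The coefficient of each power of $p$ in $\xi(Z)$ has the form $\sum_iP_i(x_i)$, with $P_i$ defined over $\F$. Suppose that $\xi(Z\circ\pi^\beta)$ is constant for one of the two values of $\beta$. By Lemma \ref{identity}, $\xi(Z)$ takes the same constant value on the other family and at $L=0$. Hence it vanishes on both families.

Let $\mathfrak h$ be the smallest subalgebra of $\mathfrak n$ with $Z\circ\pi^0\in\mathfrak h\otimes\mathcal O^-[y]$. For both values of $\beta$, the previous paragraph gives:
\begin{enumerate}[(1)]
\item $Z\circ\pi^\beta\in\mathfrak h\otimes\mathcal O^-[y]$;
\item if $\xi\in\mathfrak h^*$ is nonzero and vanishes on $[\mathfrak h,\mathfrak h]$, then $\xi(Z\circ\pi^\beta)$ is not constant.
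\end{enumerate}
Indeed, (1) follows by testing against the annihilator of $\mathfrak h$. If (2) failed, then the subalgebra $\ker\xi$ would contradict the minimality of $\mathfrak h$.

\textbf{Step 3: return to the integers.} Fix $\beta$. Choose a tuple $\tilde\pi$ of polynomials over $\sZ$, and $\tilde Z\in(\mathfrak l\cap\mathfrak h)\otimes\sZ[1/p][y]$, which approximate $\pi^\beta$ and $Z\circ\pi^\beta$ modulo a high standard power of $p$. In particular $\tilde\pi$ reduces to $\pi^\beta$ modulo $p$. The polynomial
$$\log\bigl(\exp(-\tilde Z)\exp(Y\circ\tilde\pi/p)\bigr)$$
has coefficients in $\mathfrak l\otimes\sZ[1/p]$. If the approximation is close enough, it is congruent to $Z^+\circ\pi^\beta$ modulo $\mathcal O$. Its coefficients then lie in $\mathfrak l\otimes\sZ$, and so
$$\exp(Y(\tilde\pi(y))/p)\Gamma=\exp(\tilde Z(y))\Gamma\quad\text{for all }y\in\sZ^m.$$
This sequence is $p$-periodic. It lies in the fixed sub-nilmanifold $H/(H\cap\Gamma)$, where $H=\exp(\mathfrak h\otimes\R)$.

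Take a standard $M$ larger than the exponent of $p$ in every denominator of $\tilde Z$. Suppose that the sequence is not equidistributed in $H/(H\cap\Gamma)$ for $y\in\{1,\dots,p^M\}^m$. Theorem \ref{gt} gives a functional $\xi$ as in (2) for which the non-constant coefficients of $\xi(\tilde Z)$, in the binomial basis, are within $O(p^{-M})$ of $\sZ$. Their denominators are $O(p^{M-1})$, so they belong to $\sZ$. The non-constant coefficients of $\xi(Z\circ\pi^\beta)$ therefore lie in $\mathcal O\cap\mathcal O^-=0$. This contradicts (2). Since $H$ does not depend on $\beta$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{compare}}\label{s:end}

\textbf{Case (a).} For given $q$ and $k$ there are finitely many configurations up to congruence. So if (a) fails, it fails for one $X$ along a sequence $d\to\infty$. Pass to the ultraproduct $G$. For a homomorphism $\lambda\colon\mathcal Q\to\R/\Z$, put
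$$B_\lambda(f_1,\dots,f_k)=\E_{L\in\Hom(A,G)}\,e(-\lambda(\Gram L))\prod_if_i(Lu_i).$$
The squares $\ell^2$ generate $\mathcal Q$ as a group. So for $\lambda\neq0$, the number $B_\lambda(1,\dots,1)=(\E_\ell e(-\lambda(\ell^2)))^d$ is infinitesimal. Also, all but an infinitesimal proportion of the maps $L$ are injective. Fourier inversion on $\mathcal Q$ now gives, up to an infinitesimal,
$$\Lambda_{\beta_X}-\Lambda_0=\sum_\lambda\bigl(e(\lambda(\beta_X))-1\bigr)B_\lambda.$$
Hence some $B_\lambda$ with $\lambda(\beta_X)\neq0$ is appreciable on a $1$-bounded tuple.

By Lemma \ref{cs}, Lemma \ref{dual} and Theorem \ref{tz}(i), we may take $f_i=e(P_i)$ for polynomials $P_i$. By Lemma \ref{generate} and Fourier expansion, each $e(P_i)$ is a finite linear combination of functions $e(\Tr P)$ with $P\in\mathcal R$. Since $\Tr P\in\mathcal R$, we may assume that $P_i\in\mathcal R$.

Evaluations at points of $A_0$ span the dual of $\mathcal Q$. Hence $\lambda(\Gram L)=\sum_{w\in A_0}\Tr(c_wQ(Lw))$ for some $c_w\in\F$, and each $\Tr(c_wQ)$ lies in $\mathcal R$. Proposition \ref{dichotomy} gives
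$$\sum_iP_i(Lu_i)=\lambda(\Gram L)\quad\text{for all }L.$$
Take $L=x_0\otimes\ell$ with $x_0=(1,0,\dots,0)$. Then $g_i(t)=P_i(tx_0)$ solves (\ref{obstruction}) with $\lambda(\beta_X)\neq0$. This contradicts Proposition \ref{criterion}.

\medskip
\textbf{Case (b).} By Lemma \ref{witt}, $\Lambda_\beta$ on $\F_p^d$ is the average of $\Lambda_\beta$ over the isometric affine images of $\F_p^{2k+1}$. So we may assume that $d=2k+1$. If (b) fails, take an ultraproduct of counterexamples with $p\to\infty$, and let $B=\Lambda_{\beta_X}-\Lambda_0$. Each point of a random copy is uniformly distributed, so $|B(f_1,\dots,f_k)|\leq2\E|f_i|$. By Lemmas \ref{control} and \ref{periodic}, we may apply Lemma \ref{dual} with $\Psi$ the class of functions in Proposition \ref{joint}. That proposition shows that $B$ is infinitesimal on $\Psi^k$. So $B$ is infinitesimal on all $1$-bounded tuples, a contradiction. \qed

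\appendix
\section{Results quoted from the literature}\label{s:app}

\begin{thm}[Tao--Ziegler; Theorems 1.11, 1.20 and 4.1 of \cite{TZ}]\label{tz}
Fix $p$ and $s\geq2$, and let $V$ be an ultraproduct of finite $\F_p$-vector spaces. Polynomials here are internal and $\R/\Z$-valued. Let $\mathcal L_s$ be the set of polynomials of degree at most $s$ which are functions of finitely many polynomials of degree less than $s$.
\begin{enumerate}[(i)]
\item A $1$-bounded internal function of appreciable $U^s$ norm correlates appreciably with $e(P)$ for some $P$ of degree less than $s$.
\item If $P$ has degree at most $s$ and $\E\,e(D^sP)$ is appreciable, then $P\in\mathcal L_s$.
\item (Exact roots) Every $P\in\mathcal L_s$ equals $pP'$ for some $P'\in\mathcal L_{s+p-1}$.
\end{enumerate}
\end{thm}

\begin{thm}[Partition rank and bias; see \cite{Jan,Mil}]\label{prank}
With $V$ as above, an internal multilinear form $S\colon V^s\to\F_p$, $s\geq2$, has appreciable bias $\E\,e(S/p)$ if and only if it is a finite sum of products of two internal multilinear forms in complementary nonempty sets of variables.
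\end{thm}

\begin{thm}[Qualitative Bessel inequality, for subgroups; \cite{TZ2}]\label{bessel}
Let $V$ and $V'$ be independent and uniform in a finite indexed family of subgroups of a finite abelian group. If $f$ is $1$-bounded and $\E_V\Vert f\Vert_{s,V}\geq\eta$, then $\E_{V,V'}\Vert f\Vert_{2s-1,V+V'}\gg_{s,\eta}1$.
\end{thm}

\begin{thm}[Green--Tao--Ziegler \cite{GTZ}]\label{gtz}
If $f\colon\{1,\dots,M\}\to\mathbb C$ is $1$-bounded and $\Vert f\Vert_{U^s[M]}\geq\eta$, then $f$ has correlation $\gg_{s,\eta}1$ with a polynomial nilsequence $\Theta_0(\phi(n)\Gamma_0)$. The filtered nilmanifold comes from a finite list, and the $1$-bounded function $\Theta_0$ has bounded Lipschitz norm, in terms of $s$ and $\eta$.
\end{thm}

\begin{thm}[Green--Tao; Theorem 8.6 of \cite{GT}, for equal side lengths]\label{gt}
Fix a nilmanifold $H/\Gamma_H$, integers $m$ and $D$, and $\eta>0$. There are a constant $C$ and a finite set of nonzero rational functionals $\xi$ on the Lie algebra of $H$, vanishing on commutators, with the following property. Let $Z$ be a polynomial map of degree at most $D$ from $\R^m$ to the Lie algebra. If $(\exp(Z(y))\Gamma_H)_{y\in\{1,\dots,M\}^m}$ is not $\eta$-equidistributed, then for one such $\xi$, every non-constant coefficient of $\xi(Z)$ in the binomial basis is within $C/M$ of an integer.
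\end{thm}

\begin{thebibliography}{99}
\bibitem{BB} A. Bhattacharyya and A. Bhowmick, \emph{Using higher-order Fourier analysis over general fields}, arXiv:1505.00619.
\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{Bou} J. Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J. Math. 54 (1986).
\bibitem{E73} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, \emph{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A 14 (1973).
\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. 57 (1991).
\bibitem{Gra} R. L. Graham, \emph{Recent trends in Euclidean Ramsey theory}, Discrete Math. 136 (1994).
\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012); erratum, 179 (2014).
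\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. 176 (2012).
\bibitem{HHL} H. Hatami, P. Hatami and S. Lovett, \emph{General systems of linear forms: equidistribution and true complexity}, Adv. Math. 292 (2016).
\bibitem{Jan} O. Janzer, \emph{Polynomial bound for the partition rank vs the analytic rank of tensors}, Discrete Anal. (2020).
\bibitem{LRW} I. Leader, P. A. Russell and M. Walters, \emph{Transitive sets in Euclidean Ramsey theory}, J. Combin. Theory Ser. A 119 (2012).
\bibitem{LMP} N. Lyall, \'A. Magyar and H. Parshall, \emph{Spherical configurations over finite fields}, Amer. J. Math. 142 (2020).
\bibitem{MS} \'A. Magyar and W. Sun, \emph{Spherical point configurations in sets of positive density}, arXiv:2612.46769.
\bibitem{Man1} F. Manners, \emph{Periodic nilsequences and inverse theorems on cyclic groups}, arXiv:1404.7742.
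\bibitem{Man2} F. Manners, \emph{True complexity and iterated Cauchy--Schwarz}, arXiv:2109.05731.
\bibitem{Mil} L. Mili\'cevi\'c, \emph{Polynomial bound for partition rank in terms of analytic rank}, Geom. Funct. Anal. 29 (2019).
\bibitem{OAI} OpenAI, \emph{A classification of finite Euclidean Ramsey configurations}, preprint, 2026, github.com/openai/math.
\bibitem{Pal} D. P\'alv\"olgyi, \emph{A cyclic non-Ramsey heptagon}, arXiv:2609.23327.
\bibitem{Par} H. Parshall, \emph{Simplices over finite fields}, Proc. Amer. Math. Soc. 145 (2017).
\bibitem{Sun} W. Sun, \emph{Spherical higher order Fourier analysis over finite fields IV: an application to the Geometric Ramsey Conjecture}, arXiv:2312.06649.
\bibitem{TZ} T. Tao and T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. 16 (2012).
\bibitem{TZ2} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper No. 13.
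\end{thebibliography}

\end{document}
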